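\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[PSC manifolds connected up to the middle dimension]{Classifying PSC manifolds that are connected up to the middle dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be a closed $n$-manifold, $n\ge4$, with positive scalar curvature and $\pi_2(N)=\dots=\pi_k(N)=0$, where $\lfloor n/2\rfloor\le k\le n-2$. We show that $\pi_1(N)$ has rational cohomological dimension at most $n-k-1$ and that the universal cover has finite Urysohn $(n-k-1)$-width. If $\pi_1(N)$ is torsion-free, the dimension bound holds integrally, and $N$ is classified up to homotopy by $\pi_1(N)$ and a spherical fibration over its classifying space. For $5$-manifolds with $\pi_2=0$ the invariants are $\pi_1$, $w_1$ and $w_2$.

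For $k=n-2$ and $n\ge5$ we obtain a diffeomorphism classification up to finite covers. Examples show that the range of $k$, the bound $n-k-1$ and the hypothesis on torsion are sharp.
\end{abstract}

\maketitle

\section*{Introduction}

This paper is about the topology of closed manifolds that carry a metric of positive scalar curvature (PSC). In dimension three, such a manifold is finitely covered by $S^3$ or by a connected sum of copies of $S^2\times S^1$. Chodosh, Li and Liokumovich \cite{CLL} proved the analogous statement up to homotopy equivalence for $n=4,5$, assuming that $\pi_2=\dots=\pi_{n-2}=0$. The manifolds in their conclusion are boundaries of thickened graphs. We show that this is the first case of a classification which holds in every dimension and needs only about half of the vanishing. Graphs are replaced by aspherical complexes of higher dimension.

Manifolds are smooth and connected unless we say otherwise. We call $N$ \emph{$k$-aspherical} if $\pi_j(N)=0$ for $2\le j\le k$. We write $\Gamma=\pi_1(N)$, $\tilde N$ for the universal cover, and $c:N\to B\Gamma$ for the classifying map. The range we consider is
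\begin{equation}\label{range}\tag{$*$}
n\ge4,\qquad \lfloor n/2\rfloor\le k\le n-2,\qquad d:=n-k-1 .
\end{equation}
Note that $1\le d\le k$. If $N$ is $k$-aspherical and the cohomological dimension $\cd\Gamma$ is at most $d$, then by obstruction theory $c$ has a homotopy section $\iota$, unique up to homotopy. We write $\tau_N$ for the stable vector bundle $\iota^*TN$ over $B\Gamma$. Our main result is the following.

\begin{theorem}\label{thm:main}
Assume \eqref{range}, and let $N$ be a closed $k$-aspherical PSC $n$-manifold.
\begin{enumerate}
\item We have $\cd_\QQ\Gamma\le d$.
\item If $\Gamma$ is torsion-free, then $\cd\Gamma\le d$. Two such manifolds $N,N'$ are homotopy equivalent if and only if some isomorphism of fundamental groups identifies the stable spherical fibrations of $\tau_N$ and $\tau_{N'}$.
\item If $\Gamma$ has a finite classifying space, then $N$ is homotopy equivalent to the boundary of a compact aspherical manifold $W$ with $\pi_1(\partial W)\cong\pi_1(W)$.
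\end{enumerate}
\end{theorem}

When $\Gamma$ is virtually torsion-free, (2) applies to a finite cover of $N$. In dimension five, the hypothesis $\pi_3=0$ of \cite{CLL} is no longer needed. New manifolds such as $T^2\times S^3$ appear, and the classification takes a simple form.

\begin{corollary}\label{cor:five}
Closed PSC $5$-manifolds with $\pi_2=0$ and torsion-free fundamental group are classified up to homotopy equivalence by $(\pi_1,w_1,w_2)$. Their fundamental groups have cohomological dimension at most two. Every triple $(\Gamma,w_1,w_2)$ with $\cd\Gamma\le2$ and $B\Gamma$ finite occurs.
\end{corollary}

For $k=n-2$ no hypothesis on $\Gamma$ is needed, and we can determine the diffeomorphism type. Here $\alpha$ is the $KO$-valued index of the Dirac operator.

\begin{theorem}\label{thm:top}
Let $N$ be a closed $(n-2)$-aspherical $n$-manifold, $n\ge4$. If $N$ is PSC, then a finite cover is homotopy equivalent to $S^n$ or to a connected sum of copies of $S^{n-1}\times S^1$.

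If $n\ge5$, then $N$ has a finite PSC cover if and only if it has a finite cover diffeomorphic to
\[
\Sigma^n\qquad\text{or}\qquad(\Sigma_1^{n-1}\times S^1)\#\cdots\#(\Sigma_r^{n-1}\times S^1),
\]
where $\Sigma$ and the $\Sigma_i$ are homotopy spheres with $\alpha=0$, and the $\Sigma_i$ are standard if $n\le7$.
\end{theorem}

Theorem \ref{thm:main} has a converse, and for many groups it holds up to homeomorphism. We say that a torsion-free group satisfies the \emph{Farrell--Jones conjecture} if $\mathrm{Wh}(\Gamma)$, $\tilde K_0(\ZZ\Gamma)$ and the negative $K$-groups of $\ZZ\Gamma$ vanish, and the assembly map $H_*(B\Gamma;\LL)\to L_*(\ZZ\Gamma)$ is an isomorphism. Torsion-free hyperbolic and CAT(0) groups satisfy it \cite{BL}.

\begin{theorem}\label{thm:converse}
Assume \eqref{range}. Let $N$ be a closed $k$-aspherical $n$-manifold such that $\Gamma$ has a finite classifying space. The following are equivalent:
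\begin{enumerate}
\item $N$ is homotopy equivalent to a closed PSC manifold;
\item $\cd\Gamma\le d$;
\item $N$ is homotopy equivalent to the boundary of a compact aspherical manifold $W$ with $\pi_1(\partial W)\cong\pi_1(W)$.
\end{enumerate}
If $n\ge5$, $N$ is orientable and $\Gamma$ satisfies the Farrell--Jones conjecture, then ``homotopy equivalent'' can be replaced by ``homeomorphic'' in (1) and (3).
\end{theorem}

The mapping theorem of \cite{CLL} extends as well.

\begin{theorem}\label{thm:mapping}
Assume \eqref{range}. Let $N\to X$ be a map of nonzero degree between closed oriented $n$-manifolds, with $N$ PSC and $X$ $k$-aspherical. Then $\cd_\QQ\pi_1(X)\le d$. If $k=n-2$, a finite cover of $X$ is homotopy equivalent to $S^n$ or to a connected sum of copies of $S^{n-1}\times S^1$.
\end{theorem}

\subsection{Urysohn width bounds}
A metric space has \emph{finite Urysohn $j$-width} if it admits a continuous map to a $j$-dimensional simplicial complex whose fibers have uniformly bounded diameter. The universal cover of a closed PSC $n$-manifold has finite $(n-2)$-width \cite{O1}, and in the setting of \cite{CLL} it has finite $1$-width. The next result needs no assumption on the fundamental group.

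\begin{theorem}\label{thm:width}
Assume \eqref{range}. If $N$ is a closed $k$-aspherical PSC $n$-manifold, then $\tilde N$ has finite Urysohn $d$-width.
\end{theorem}

\subsection{Remarks on sharpness}
The product $T^d\times S^{k+1}$ shows that the bound $d$ is optimal in Theorems \ref{thm:main} and \ref{thm:width}. The hypotheses are also sharp.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item Let $2\le k<\lfloor n/2\rfloor$. Every group that has a classifying space with finite $(k+1)$-skeleton is the fundamental group of a closed $k$-aspherical PSC $n$-manifold.
\item Let $3\le k<\lfloor n/2\rfloor$. There is a closed $k$-aspherical PSC $n$-manifold whose universal cover has infinite Urysohn $(n-4)$-width, and hence infinite $(n-k-1)$-width.
\item For each $n\ge5$ there is a closed $(n-3)$-aspherical PSC $n$-manifold whose fundamental group is not virtually torsion-free.
\end{enumerate}
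\end{theorem}

So the restriction on $\Gamma$ holds exactly in the range $k\ge\lfloor n/2\rfloor$. When $d\ge2$, torsion cannot always be removed by passing to a finite cover.

We leave three questions open. The first is whether the width bound $n-k-1$ holds for $k=2$ and $n\ge6$, the only case not decided by \cite{O1} and the theorems above. The second is whether Theorem \ref{thm:top} holds up to homeomorphism for $n=4$. The third is whether the groups in Theorem \ref{thm:main}(2) always have a finite classifying space. Their classifying spaces are finitely dominated, so the only obstruction lies in $\tilde K_0(\ZZ\Gamma)$, which is conjectured to vanish.

\subsection{Remarks on earlier work}
The theorem of \cite{CLL} builds on the proofs by Chodosh--Li \cite{CL} and Gromov \cite{Gr} that closed aspherical $4$- and $5$-manifolds are not PSC. Isley \cite{Is} reached its conclusion in higher dimensions under a macroscopic curvature hypothesis.

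Our geometric input comes from three recent preprints of OpenAI \cite{O1,O2,O3}, which prove Gromov's codimension-two width conjecture and the rational inessentiality of PSC manifolds; see Theorem \ref{thm:input}. Given these, Theorem \ref{thm:main}(1), Theorem \ref{thm:mapping} and the first assertion of Theorem \ref{thm:top} need only a short duality argument and known topology. The classification for $d\ge2$ requires integral information. We obtain it by stretching the metric in families and applying the width theorem to the total space. The stretching technique and the use of a parameter manifold come from \cite{O1,O2,O3}. We give full proofs of the versions we need.

On the topological side, $(n-2)$-aspherical Poincar\'e complexes were studied in \cite{BBH}. Free fundamental groups were treated in \cite{GS}, and $5$-manifolds with $\pi_2=0$ and surface fundamental group in \cite{KL}. Our homotopy classification uses Klein's dualizing spectrum \cite{Kl}. The bounded obstruction theory in Section \ref{sec:width} follows ideas of Dranishnikov \cite{Dr}. Theorem \ref{thm:sharp}(2) is modeled on Bolotov's example \cite{Bo}, with a framed $3$-sphere in place of a framed circle.

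\subsection{Organization of the paper}
Section \ref{sec:stretch} contains the stretching estimates, and Section \ref{sec:class} applies them to the fundamental class. Theorem \ref{thm:main} and Corollary \ref{cor:five} are proved in Section \ref{sec:homotopy}, and Theorems \ref{thm:top} and \ref{thm:converse} in Section \ref{sec:homeo}. Sections \ref{sec:width}, \ref{sec:mapping} and \ref{sec:examples} prove Theorems \ref{thm:width}, \ref{thm:mapping} and \ref{thm:sharp}.

\section{Stretching estimates}\label{sec:stretch}

We first state the results on scalar curvature that we import.

\begin{theorem}[OpenAI]\label{thm:input}
\begin{enumerate}
\item \cite{O1,O3} For each $m\ge4$ there is a constant $C_m$ with the following property. Let $X$ be a complete Riemannian $m$-manifold without boundary on which $-4\Delta+\Scal\ge\sigma>0$ as a quadratic form. Then $X$ has a continuous map to a simplicial complex of dimension at most $m-2$ whose fibers have diameter at most $C_m/\sqrt\sigma$.
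\item \cite{O2} If $N$ is a closed oriented PSC $n$-manifold, then $c_*[N]=0$ in $H_n(\Gamma;\QQ)$.
\end{enumerate}
\end{theorem}

We use (1) in the following form.

\begin{lemma}\label{lem:nerve}
A manifold $X$ as in Theorem \ref{thm:input}(1) has a locally finite open cover by sets of diameter at most $C_m/\sqrt\sigma+1$ whose nerve has dimension less than $m$.
\end{lemma}

\begin{proof}
Let $\varphi:X\to K$ be the given map and put $\Psi=(\varphi,\dist(x_0,\cdot)):X\to K\times[0,\infty)$. Closed balls in $X$ are compact, so each point of the target has a neighborhood whose preimage has diameter at most $C_m/\sqrt\sigma+1$. The target is a polyhedron of dimension at most $m-1$. Hence these neighborhoods have a locally finite refinement of multiplicity at most $m$. Pull it back to $X$.
\end{proof}

For a metric $h$ and a function $t$, put
\[
R(h,t)=\Scal_h+2\Delta_ht-|\nabla t|_h^2,\qquad \Div_tY=\Div_hY-Y(t).
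\]
Since $R(h,t)=e^{t/2}(-4\Delta+\Scal)e^{-t/2}$, the inequality $R(h,t)\ge\sigma$ implies $-4\Delta+\Scal\ge\sigma$. The next lemma is the scalar comparison of \cite{O1,O3}.

\begin{lemma}\label{lem:compare}
Let $f$ be a function with $s=|\nabla f|_h>0$, and put $\nu=\nabla f/s$. Let $\kappa,\ell$ be positive functions of $s$ with $\kappa^2+\ell^2=1$ and $0\le-s\ell'/\ell\le2$. Define
\begin{equation}\label{eq:update}
h'=h+\frac{\kappa^2}{\ell^2s^2}\,df^2,\qquad t'=t-\log\ell,\qquad H=\Div_t(\kappa\nu).
\end{equation}
Then $R(h',t')-R(h,t)\ge H^2+\nu(\kappa)^2+2\kappa\,\nu(H)$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a level set of $f$, with second fundamental form $\mathrm{II}$, and let $S=\Div_t\nu$. The Gauss equation and the variation formula for mean curvature give
\[
R(h,t)=R(h|_\Sigma,\,t+\log s)-|\nabla^\Sigma\log s|^2-|\mathrm{II}|^2-S^2-2\nu(S).
\]
Passing to $(h',t')$ replaces $s,\nu,\mathrm{II}$ by $\ell s,\ell\nu,\ell\,\mathrm{II}$. It preserves $h|_\Sigma$, the function $t+\log s$ and the measure $e^{-t}d\mathrm{vol}$. So the first term is unchanged. The next two do not decrease, since $|1+s\ell'/\ell|\le1$ and $\ell\le1$. The new value of $S$ is $S'=\ell S+\nu(\ell)$, while $H=\kappa S+\nu(\kappa)$. Expanding, and differentiating $\kappa^2+\ell^2=1$ twice along $\nu$, we find
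\[
S^2+2\nu(S)=S'^2+2\ell\,\nu(S')+H^2+2\kappa\,\nu(H)+\nu(\kappa)^2+\nu(\ell)^2 .\qedhere
\]
\end{proof}

Now let $(\tilde N,g)$ be the universal cover of a closed Riemannian $n$-manifold. We call a function or tensor on $\tilde N$ \emph{bounded} if it and each of its covariant derivatives is bounded.

\begin{lemma}\label{lem:step}
Fix $q\ge55$ and $w>0$. Let $h\ge h_0\ge g$ be bounded metrics, and let $t,u$ be bounded functions with $|\nabla u|_{h_0}\le4$. There are a bounded metric $h'\ge h$ and bounded functions $t',f$ such that $|f-u|<\pi w/2$, $|\nabla f|_{h'}\le1$, and
\begin{equation}\label{eq:step}
R(h',t')\ge R(h,t)-\frac{512\log q}{w^2}\Big(\tr_hh_0-\tr_{h'}h_0+\frac1q\Big).
\end{equation}
The construction commutes with deck transformations and depends smoothly on $(h,t,u)$.
\end{lemma}

\begin{proof}
Put $a=q^{-1/2}$ and $\eta=2/\log q\le1/2$, so that $a^{-\eta}=e$. Choose a smooth nondecreasing function $\zeta(s)$ equal to $a^2$ on $[0,\frac14]$ and to $1$ on $[\frac12,\infty)$, with $\zeta'\le5$. Define
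\[
\kappa^2=\frac{\zeta s^2}{1+s^2},\quad \ell^2=1-\kappa^2,\quad J=(\kappa^2+a^2)^{(1-\eta)/2},\quad \Phi(z)=\frac{8}{\eta w}\tan\frac zw .
\]
One checks that $\kappa'>0$, $\ell s\le1$ and $0\le-s\ell'/\ell\le1$. Also $J\ge\max(a,\kappa)$ and
\begin{equation}\label{eq:Phi}
\Phi'=\frac8{\eta w^2}+\frac\eta8\Phi^2 .
\end{equation}
We will solve
\begin{equation}\label{eq:pde}
\Div_t(\kappa\nu)=J\,\Phi(f-u),\qquad\text{where } s=|\nabla f|_h .
\end{equation}
The quantities $Y=\kappa\nu$ and $J$, and the data $h',t'$ in \eqref{eq:update}, are smooth functions of $\nabla f$, also at $\nabla f=0$. The derivative $B$ of $Y$ with respect to $\nabla f$ is positive definite.

\emph{Existence.} We use the continuity method, replacing $u$ by $\theta u$ for $\theta\in[0,1]$ and starting from $f=0$. Let $f$ be a bounded solution. By translating with deck transformations and passing to a limit, we may assume that any given supremum is attained. In this paragraph $C$ depends on the data but not on $f$ or $\theta$.

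At a maximum of $f-\theta u$ we have $\nabla f=\theta\nabla u$ and $\nabla^2f\le\theta\nabla^2u$, so the left side of \eqref{eq:pde} is at most $C$. The same reasoning applies at a minimum. Thus $|\Phi(f-\theta u)|\le C$, which keeps $f-\theta u$ away from the poles. Next, differentiate \eqref{eq:pde} along $\nabla f$ at a maximum of $s$, using the identity
\[
\langle\nabla f,\nabla\Div Y\rangle=\Div\big(B\nabla\tfrac{s^2}2\big)-\tr(\nabla^2f\,B\,\nabla^2f)-\Ric(\nabla f,Y).
\]
The first two terms on the right are nonpositive there, and $|Y|\le1$. Hence $J\Phi'(s^2-4s)\le Cs$. Since $J\Phi'$ has a positive lower bound, $s\le C$.

The equation is therefore uniformly elliptic, and interior estimates \cite[Chapters 6 and 13]{GT} bound all derivatives of $f$. The linearization has zeroth-order coefficient $-J\Phi'$, which is uniformly negative. So it is invertible on the uniform H\"older spaces of $\tilde N$. This gives a bounded solution at $\theta=1$. The solution is unique by the maximum principle, and hence natural under deck transformations. It depends smoothly on the data by the implicit function theorem.

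\emph{The estimate.} Define $h',t'$ by \eqref{eq:update}. Then $|\nabla f|_{h'}=\ell s\le1$. Where $s>0$, put $b=|\nu|_{h_0}\le1$. We have
\[
\tr_hh_0-\tr_{h'}h_0=\kappa^2b^2,\qquad |\nu(u)|\le4b .
\]
Since $H=J\Phi$, we get $\nu(H)=J\Phi'(s-\nu(u))+\Phi\,\nu(J)$. Moreover $|\kappa\,\nu(J)|\le(1-\eta)J|\nu(\kappa)|$, so $2\kappa\Phi\,\nu(J)\ge-(1-\eta)^2H^2-\nu(\kappa)^2$. Lemma \ref{lem:compare} and \eqref{eq:Phi} now give
\begin{align*}
R(h',t')-R(h,t)&\ge\eta H^2-2\kappa J\Phi'\,(\nu(u)-s)_+\\
&\ge-\frac{16}{\eta w^2}\,\kappa J\,(\nu(u)-s)_+ .
\end{align*}
In the second step we used $\kappa\le J$ and $\nu(u)\le4$.

If $\kappa\le a$, then $\kappa J\le\sqrt2\,e\,a^2\le4a^2$, and so $\kappa J(\nu(u)-s)_+\le16a^2$. If $\kappa>a$, then $s>1/4$ and $J\le\sqrt2\,e\,\kappa\le4\kappa$. In this case $(\nu(u)-s)_+\le\nu(u)^2/(4s)\le16b^2$, and so $\kappa J(\nu(u)-s)_+\le64\kappa^2b^2$. This proves \eqref{eq:step} where $s>0$, and by continuity on the closure of that set. On the complement of the closure, $(h',t')=(h,t)$.
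\end{proof}

Let $\hat A\to A$ be a $\Gamma$-covering of a closed manifold. By a \emph{family} we mean a function or metric on $\tilde N$ depending on $y\in\hat A$, which is invariant under the diagonal action and has each derivative in $(x,y)$ bounded. In the next statement, gradients and curvatures are taken along $\tilde N$.

\begin{proposition}\label{prop:shorten}
Let $u_1,\dots,u_q$ be families of functions with $|\nabla u_i|_g\le\lambda$, where $q\ge55$. For all $\delta,\varepsilon>0$ there are families $h\ge g$, $t$ and $f_1,\dots,f_q$ with
\[
|f_i-u_i|\le\delta,\qquad|\nabla f_i|_h\le\varepsilon,\qquad R(h,t)\ge\Scal_g-C(n)\,\frac{\lambda^2\log q}{\delta^2}.
\]
\end{proposition}

\begin{proof}
Start with $(h,t)=(g,0)$. We make finitely many passes, numbered $j=0,1,\dots$. At the start of pass $j$, call the current metric $h_0$, and suppose the current functions have gradient at most $\lambda_j=4^{-j}\lambda$. Put $\delta_j=2^{-j-1}\delta$. Apply Lemma \ref{lem:step} to each function in turn, after multiplying it by $4/\lambda_j$, with $w=8\delta_j/(\pi\lambda_j)$. Then undo the scaling.

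Each function moves by at most $\delta_j$. Its new gradient is at most $\lambda_{j+1}$, and stays so because the metric only increases. The trace terms in \eqref{eq:step} telescope to at most $n$, so the pass lowers $R$ by at most $512(n+1)w^{-2}\log q$. These losses form a geometric series. Stop when $\lambda_j\le\varepsilon$.
\end{proof}

\section{Stretching versus the fundamental class}\label{sec:class}

Let $\ZZ^\Gamma$ be the ring of all functions $\Gamma\to\ZZ$, on which $\Gamma$ acts by translation. It contains $\ZZ$ as the constants.

\begin{proposition}\label{prop:vanish}
Let $N$ be a closed oriented PSC $n$-manifold, $n\ge4$.
\begin{enumerate}
\item The class $c_*[N]$ maps to zero in $H_n(\Gamma;\ZZ^\Gamma)$.
\item If $\Gamma$ is torsion-free, then $c_*[N]=0$ in $H_n(\Gamma;\ZZ)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $x_0\in\tilde N$ and $\sigma>0$ with $\Scal_g\ge\sigma$. Give $\Gamma$ the metric of the orbit $\Gamma x_0$. Let $P_r$ be the Rips complex, whose simplices are the subsets of $\Gamma$ of diameter at most $r$.

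For (1), the ordered chain complexes of the $P_r$ exhaust the standard resolution. Hence $H_n(\Gamma;\ZZ^\Gamma)=\varinjlim H_n^{lf}(P_r)$, where $H^{lf}$ is locally finite homology. The class in question is the image of $[\tilde N]$ under an equivariant map $\tilde N\to P_r$. Let $\mathcal N$ be the nerve of the cover of $\tilde N$ given by Lemma \ref{lem:nerve}. Sending each member of the cover to a nearest orbit point gives proper maps $\tilde N\to\mathcal N\to P_r$ for large $r$. After increasing $r$, the composite is properly homotopic to the equivariant map by a linear homotopy. Since $H_n^{lf}(\mathcal N)=0$, this proves (1).

For (2) we may assume that $\Gamma$ is infinite. Let $L>\diam N$ be large, and put $P=P_{6L}$. Let $b$ be the number of elements in a closed $6L$-ball of $\Gamma$, so that $\log b=O(L)$. Since $\Gamma$ is torsion-free, it acts freely on $P$. The quotient $Q=P/\Gamma$ is a compact polyhedron of dimension less than $b$.

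\emph{The parameter manifold.} Embed $Q$ in $\RR^m$, where $m=2b$. Let $A$ be the double of a smooth regular neighborhood of $Q$, with a metric $g_A$ that is Euclidean near $Q$. Pulling back $P\to Q$ along a retraction $A\to Q$ gives a $\Gamma$-covering $\hat A\supset P$. Let
\[
X=(\tilde N\times\hat A)/\Gamma .
\]
This is a connected oriented manifold of dimension $n+m$.

For a small $\rho>0$, let $\mathcal T=(Q\times D^m_\rho)/(Q\times\partial D^m_\rho)$, so that $\tilde H_{n+m}(\mathcal T)=H_n(Q)$. Define $\vartheta:(P\times\hat A)/\Gamma\to\mathcal T$ as follows. If $\dist(p,y)<\rho$, then $\vartheta(p,y)=(\bar p,\bar y-\bar p)$, where bars denote images in $A$. Otherwise $\vartheta(p,y)$ is the base point. The map $\vartheta$ is constant outside a compact set, and hence uniformly continuous.

Call an equivariant map $F:\tilde N\times\hat A\to P$ \emph{admissible} if $F(x,y)$ is a convex combination of vertices $\gamma$ with $\dist(x,\gamma x_0)<3L$. Any two admissible maps are linearly homotopic through admissible maps. The maps
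\[
\Theta_F:X\to\mathcal T,\qquad\Theta_F(x,y)=\vartheta(F(x,y),y),
\]
are all constant outside one compact set. So the class $(\Theta_F)_*[X]\in H_n(Q)$ does not depend on $F$.

There is an admissible $F_0$ independent of $y$, given by an equivariant partition of unity. It descends to $\bar F_0:N\to Q$. The subset of $X$ where $\dist(F_0(x),y)<\rho$ is the product of $N$ with an open ball, and there $\Theta_{F_0}=\bar F_0\times\mathrm{id}$. Thus our class is $(\bar F_0)_*[N]$, and its image under $Q\to B\Gamma$ is $c_*[N]$. It remains to show that $(\Theta_F)_*[X]=0$ for some admissible $F$.

\emph{Coordinates.} Choose a smooth $u:\tilde N\to[0,1]$ equal to $1$ on $B_L(x_0)$ and supported in $B_{3L}(x_0)$, with $|\nabla u|\le1/L$. Color $\Gamma$ with $b$ colors so that distinct elements of the same color are more than $6L$ apart. Using a barycentric subdivision, cover $A$ by finitely many contractible open sets $U$, divided into $m+1$ classes of pairwise disjoint sets. Choose a lift $\hat U\subset\hat A$ of each $U$. Choose also smooth functions $\phi_U:A\to[0,1]$ supported in $U$, such that at each point some $\phi_U$ equals $1$.

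For each pair $i$ consisting of a class and a color, define a family $u_i$ as follows. If $U$ is in the given class and $y\in\hat U$, then
\[
u_i(x,y)=\phi_U(\bar y)\sum_{\gamma\text{ of the given color}}u(\gamma^{-1}x).
\]
Extend $u_i$ by invariance, and then by zero. The summands have disjoint supports, so $|\nabla u_i|\le1/L$ along $\tilde N$. On $\{u_i>0\}$, the summand that contributes defines a locally constant equivariant label $\gamma_i(x,y)\in\Gamma$, with $\dist(x,\gamma_ix_0)<3L$. At every point some $u_i$ equals $1$.

There are $q=(m+1)b$ such families, so $\log q=O(L)$. The loss in Proposition \ref{prop:shorten}, with $\lambda=1/L$ and $\delta=1/4$, is therefore $O(1/L)$. We now fix $L$ so that this loss is at most $\sigma/2$. This also fixes $m$, $q$ and $\vartheta$. For any $\varepsilon>0$, take $h,t,f_i$ from that proposition, and put
\[
\psi_i=(f_i-\tfrac12)_+,\qquad F=\frac{\sum_i\psi_i\,\gamma_i}{\sum_i\psi_i}.
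\]
We have $u_i\ge1/4$ on the support of $\psi_i$, and $\sum_i\psi_i\ge1/4$. So $F$ is admissible.

\emph{Conclusion.} Give $X$ the complete metric $\bar g=h+\beta^2g_A$, with $\beta\ge1/\varepsilon$ large. All derivatives of $h,t,f_i$ are bounded. Hence for large $\beta$ we have $R(\bar g,t)\ge\sigma/4$ and $|\nabla f_i|_{\bar g}\le2\varepsilon$ on $X$. The map $(x,y)\mapsto(F(x,y),y)$ is then Lipschitz with constant $O(\varepsilon)$.

By Lemma \ref{lem:nerve}, $X$ has a locally finite cover whose nerve $\mathcal N$ has dimension less than $n+m$ and whose mesh is bounded independently of $\varepsilon$. As $\varepsilon\to0$, the images of its members under $\Theta_F$ become uniformly small. Embed $\mathcal T$ in Euclidean space as a neighborhood retract. Choose one value of $\Theta_F$ on each member, average these values with a partition of unity, and retract to $\mathcal T$. For small $\varepsilon$ this gives a map $X\to\mathcal N\to\mathcal T$. It is homotopic to $\Theta_F$ through maps that are constant outside a fixed compact set. Since $H^{lf}_{n+m}(\mathcal N)=0$, we conclude that $(\Theta_F)_*[X]=0$.
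\end{proof}

\section{Fundamental group and homotopy type}\label{sec:homotopy}

We assume \eqref{range} throughout this section. The lower bound on $k$ enters through the following duality argument.

\begin{lemma}\label{lem:cd}
Let $N$ be a closed oriented $k$-aspherical $n$-manifold, and let $\Lambda$ be one of the rings $\ZZ$, $\QQ$, $\ZZ^\Gamma$. Suppose $c_*[N]$ maps to zero in $H_n(\Gamma;\Lambda)$. Then $H^j(\Gamma;M)=0$ for all $j>d$ and all $\Lambda$-modules $M$ with a compatible $\Gamma$-action.
\end{lemma}

\begin{proof}
Consider the composite
\[
H^{d+1}(\Gamma;M)\xrightarrow{\ c^*\ }H^{d+1}(N;M)\xrightarrow{\ \cap[N]\ }H_k(N;M)\xrightarrow{\ c_*\ }H_k(\Gamma;M).
\]
The map $c$ is $(k+1)$-connected and $d+1\le k+1$. So the first arrow is injective and the third is an isomorphism. The second is Poincar\'e duality. Thus the composite is injective.

On the other hand, the composite is the cap product with $c_*[N]$. Since $M$ is a $\Lambda$-module, this depends only on the image of $c_*[N]$ in $H_n(\Gamma;\Lambda)$, so it is zero. Hence $H^{d+1}(\Gamma;M)=0$. For larger $j$, shift dimension using the embedding of $M$ in the acyclic module $\mathrm{Map}(\Gamma,M)$, which is a module of the same kind.
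\end{proof}

The next two propositions give uniqueness and existence. The first makes no assumption on curvature.

\begin{proposition}\label{prop:unique}
Let $N_0,N_1$ be closed $k$-aspherical $n$-manifolds with fundamental groups identified with $\Gamma$, where $\cd\Gamma\le d$. There is a homotopy equivalence $N_0\to N_1$ inducing the identity of $\Gamma$ if and only if $\tau_{N_0}$ and $\tau_{N_1}$ are equivalent as stable spherical fibrations.
\end{proposition}

\begin{proof}
The stable spherical fibration of the tangent bundle is a homotopy invariant of closed manifolds, and the section $\iota$ is unique. This proves necessity.

For sufficiency, let $N$ be either manifold and write $B=B\Gamma$. Regard $N\to B$ as a fibration with fiber $\tilde N$ and section $\iota$. We identify parametrized spectra over $B$ with spectra carrying a $\Gamma$-action. We first show that the fiberwise suspension spectrum $\Sigma^\infty\tilde N$ depends only on the spherical fibration of $\tau=\tau_N$.

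Parametrized Atiyah duality \cite[Chapters 18--19]{MS} identifies the homology spectrum of a parametrized spectrum $\mathcal E$ over $N$ with the spectrum of sections of $S^{TN}\wedge\mathcal E$, naturally in $\mathcal E$. Apply it to the fiberwise suspension spectrum of the covering $\tilde N\to N$, and restrict sections along $\iota$. This gives a $\Gamma$-map
\[
\Sigma^\infty_+\tilde N\longrightarrow D(\tau),
\]
where $D(\tau)$ is the spectrum of sections over $B$ of $S^{\tau}\wedge\Sigma^\infty_{B,+}E\Gamma$. Here $S^\tau$ is the stable spherical fibration of $\tau$, normalized to have rank $n$. The spectrum $D(\tau)$ is a twisted form of the dualizing spectrum of \cite{Kl}.

Since $B$ is a homotopy retract of $N$, it is finitely dominated. So $D(\tau)$ is bounded below, and $H_j(D(\tau))=H^{n-j}(B;\ZZ\Gamma)$, with coefficients twisted by $w_1$. On homology our map is
\[
H_j(\tilde N)\cong H^{n-j}(N;\ZZ\Gamma)\xrightarrow{\ \iota^*\ }H^{n-j}(B;\ZZ\Gamma).
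\]
If $j>k$, then $n-j\le d\le k$, so $c^*$ is an isomorphism in this degree, and hence so is $\iota^*$. If $j\le k$, then $\tilde H_j(\tilde N)=0$, and the target vanishes because $n-j>d$. The map therefore restricts to an equivalence from the reduced summand $\Sigma^\infty\tilde N$ to $D(\tau)$.

Our hypothesis now gives an equivalence $\Sigma^\infty\tilde N_0\to\Sigma^\infty\tilde N_1$ over $B$. Its adjoint is a map over $B$ from $N_0$ to the fibration with fiber $\Omega^\infty\Sigma^\infty\tilde N_1$. Since $\tilde N_1$ is $k$-connected, the map $\tilde N_1\to\Omega^\infty\Sigma^\infty\tilde N_1$ is $(2k+1)$-connected by Freudenthal's theorem. As $\dim N_0=n\le2k+1$, the adjoint lifts up to homotopy to a map $N_0\to N_1$ over $B$. This map induces an isomorphism on $\pi_1$ and on the homology of the universal covers, so it is a homotopy equivalence.
\end{proof}

\begin{proposition}\label{prop:exist}
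Suppose $\Gamma$ has a finite classifying space and $\cd\Gamma\le d$. Let $\tau$ be a stable vector bundle over $B\Gamma$. There is a compact aspherical $(n+1)$-manifold $W$ with $\pi_1(\partial W)=\pi_1(W)=\Gamma$ such that $\partial W$ is $k$-aspherical and PSC, and $\tau_{\partial W}=\tau$.
\end{proposition}

\begin{proof}
There is a finite model $K$ of $B\Gamma$ of dimension at most $r$, where $r=1$ if $d=1$ and $r=\max(d,3)$ otherwise \cite[Chapter VIII]{Br}. In both cases $2r\le n+1$ and $r\le n-2$. Since $2r\le n+1$, the complex $K$ has an $(n+1)$-dimensional thickening $W\simeq K$ with stable tangent bundle $\tau$ \cite{W1}. It is built with one handle for each cell: the attaching spheres embed by general position, and every stable framing is realized.

The handles have index at most $n-2$. So $\partial W$ is obtained from spheres by surgeries of codimension at least three, and it is PSC \cite{GL,SY}. The dual handles have index at least three, so $\pi_1(\partial W)=\Gamma$. Finally,
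\[
H_j(\tilde W,\partial\tilde W)\cong H^{n+1-j}(\Gamma;\ZZ\Gamma)=0\qquad\text{for }j\le k+1 .
\]
By the Hurewicz theorem, $\partial W$ is $k$-aspherical. The inclusion $\partial W\to W$ is the classifying map, so $\tau_{\partial W}=\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The dimension bounds can be checked on the orientation cover. For $\cd_\QQ$ this follows by transfer, and for torsion-free groups it is Serre's theorem \cite[Chapter VIII]{Br}. They then follow from Lemma \ref{lem:cd}, together with Theorem \ref{thm:input}(2) and Proposition \ref{prop:vanish}(2) respectively. The rest of (2) is Proposition \ref{prop:unique}. In (3) the group is torsion-free, so (2) applies. Take $W$ from Proposition \ref{prop:exist} with $\tau=\tau_N$. Then $N\simeq\partial W$ by Proposition \ref{prop:unique}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:five}]
Here $k=d=2$. The map $(w_1,w_2)$ to $K(\ZZ/2,1)\times K(\ZZ/2,2)$ is $3$-connected, both on $BO$ and on the classifying space of stable spherical fibrations. Since $\cd\Gamma\le2$, both kinds of stable bundle over $B\Gamma$ are classified by $w_1$ and $w_2$, and all values occur. Also $H^i(\Gamma;\ZZ/2)=H^i(N;\ZZ/2)$ for $i\le2$. Now apply Theorem \ref{thm:main} and Proposition \ref{prop:exist}.
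\end{proof}

\section{Homeomorphism and diffeomorphism type}\label{sec:homeo}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Theorem \ref{thm:main} shows that (1) implies (2). Propositions \ref{prop:unique} and \ref{prop:exist} show that (2) implies (1) and (3). If (3) holds, then the fundamental class of the orientation cover vanishes in the homology of its fundamental group, and Lemma \ref{lem:cd} gives (2).

For the last assertion, assume (2) and choose a homotopy equivalence $N\to\partial W$ with $W$ as in Proposition \ref{prop:exist}. We use the topological surgery exact sequence \cite{W3,Ra}
\begin{multline*}
H_{n+1}(\partial W;\LL\langle1\rangle)\to L_{n+1}(\ZZ\Gamma)\to\mathcal S(\partial W)\\
\to H_n(\partial W;\LL\langle1\rangle)\to L_n(\ZZ\Gamma),
\end{multline*}
where $\LL\langle1\rangle$ is the $1$-connective $L$-spectrum. The two outer maps factor through $H_j(W;\LL\langle1\rangle)$, for $j=n+1$ and $j=n$. As $j>d$, this group equals $H_j(B\Gamma;\LL)\cong L_j(\ZZ\Gamma)$. Since $\partial W\to W$ has a homotopy section, the first map is onto. So an element of $\mathcal S(\partial W)$ is determined by its normal invariant.

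The normal invariant of $N$ maps to zero in $L_n(\ZZ\Gamma)$, and hence in $H_n(W;\LL\langle1\rangle)$. It therefore comes from $H_{n+1}(W,\partial W;\LL\langle1\rangle)=[W,G/\mathrm{Top}]$. By the $\pi$--$\pi$ theorem \cite{W3}, this extension is realized by a homotopy equivalence of topological manifold pairs $(W',\partial W')\to(W,\partial W)$. It follows that $N$ is homeomorphic to $\partial W'$.

The composite $B\Gamma\xrightarrow{\iota}N\subset W'$ is a homotopy equivalence. So the stable tangent microbundle of $W'$ underlies the vector bundle $\tau_N$, and $W'$ is smoothable \cite{KS}. The pair $(W',\partial W')$ is $2$-connected and $\dim W'\ge6$. Hence $W'$ has a handle decomposition with handles of index at most $n-2$ \cite{W2}. Its boundary is PSC by \cite{GL,SY}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}]
Suppose $N$ is PSC. By Theorem \ref{thm:main}, $\cd_\QQ\Gamma\le1$. A finitely generated group with this property is virtually free \cite{Du}. Let $\hat N$ be an orientable finite cover whose fundamental group is free of rank $r$. Oriented bundles over a graph are trivial. So by Proposition \ref{prop:unique}, $\hat N$ is homotopy equivalent to $M_r=\#^r(S^{n-1}\times S^1)$, where $M_0=S^n$.

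Now let $n\ge5$. If $r=0$, then $\hat N$ is a homotopy sphere, and $\alpha(\hat N)=0$ by \cite{Hit}. Suppose $r\ge1$. Then $\hat N$ is homeomorphic to $M_r$ \cite[Theorem 1.3]{GS}.

Smoothings of $M_r$ are classified up to concordance by $[M_r,\mathrm{Top}/O]$ \cite{KS}. The group $\pi_j(\mathrm{Top}/O)$ vanishes for $j=1,2,4,5,6$, and it is the finite group $\Theta_j$ of homotopy spheres for $j\ge5$. The manifold $M_r$ is obtained, up to homotopy, by attaching an $n$-cell to a wedge of $r$ circles and $r$ copies of $S^{n-1}$. Every class on this wedge is realized by a smoothing $\#_i(\Sigma_i\times S^1)$, with the $\Sigma_i$ standard if $n\le7$. Two smoothings that agree on the wedge differ by connected sum with an element of $\Theta_n$. Hence
\[
\hat N\cong\Sigma_0^n\,\#\,(\Sigma_1\times S^1)\#\cdots\#(\Sigma_r\times S^1).
\]
The cyclic cover of degree $|\Theta_n|$ along the first circle contains $|\Theta_n|$ copies of $\Sigma_0$, and these cancel. So we may assume that $\Sigma_0$ is standard.

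For each $i$ there is a map $\hat N\to S^1$ with regular fiber $\Sigma_i$. The corresponding index in $KO_n(C^*_\RR\ZZ)=KO_n\oplus KO_{n-1}$ has second component $\alpha(\Sigma_i)$. This index vanishes because $\hat N$ is spin and PSC \cite{Ro}. Thus $\alpha(\Sigma_i)=0$.

If only a finite cover of $N$ is PSC, apply this argument to that cover. Conversely, homotopy spheres of dimension at least five with $\alpha=0$ are PSC \cite{St}. So are their products with $S^1$, and the connected sums of those products.
\end{proof}

\section{Urysohn width}\label{sec:width}

\begin{proof}[Proof of Theorem \ref{thm:width}]
We may assume that $N$ is oriented. If $d=1$, then $\Gamma$ is virtually free, and $\tilde N$ maps to a tree with uniformly bounded fibers. So let $d\ge2$. By Proposition \ref{prop:vanish}(1) and Lemma \ref{lem:cd},
\begin{equation}\label{eq:bounded}
H^j(\Gamma;M\otimes\ZZ^\Gamma)=0\qquad\text{for all }j>d\text{ and all $\Gamma$-modules }M .
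\end{equation}

Let $Y$ be the $d$-skeleton of a lifted triangulation of $\tilde N$. It is $(d-1)$-connected, so it is the $d$-skeleton of a contractible free $\Gamma$-complex $E$. Call a cellular cochain $z$ on $E$ with values in $M$ \emph{controlled} if, for each cell $e$, the elements $\gamma^{-1}z(\gamma e)$, $\gamma\in\Gamma$, lie in a finitely generated subgroup of $M$. The module $M\otimes\ZZ^\Gamma$ consists of the functions $\Gamma\to M$ with values in a finitely generated subgroup. So the controlled cochains compute the groups in \eqref{eq:bounded}.

Similarly, call a map $\varphi:E^{(j)}\to Y$ \emph{controlled} if, for each cell $e$, the sets $\gamma^{-1}\varphi(\gamma e)$ lie in a single finite subcomplex of $Y$. We do not require $\varphi$ to be equivariant.

Since $Y$ is simply connected, the inclusion of a finite subcomplex $Y_0\subset Y$ factors through a finite simply connected complex. The homotopy groups of that complex are finitely generated, by Serre's theorem. This has two consequences for each $j$. First, the $j$-spheres in $Y_0$ span a finitely generated subgroup of $\pi_j(Y)$. Second, those that are null-homotopic in $Y$ all contract in one finite subcomplex.

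Start with the identity of $E^{(d)}=Y$, and suppose we have a controlled map on $E^{(j)}$ for some $j\ge d$. The obstruction to extending it is a cocycle of degree $j+1$ with values in $\pi_j(Y)$. This cocycle is controlled, by the first consequence. By \eqref{eq:bounded} it is the coboundary of a controlled cochain. Modify the map on the $j$-cells by this cochain. The new map is still controlled, and its obstruction cocycle is zero. By the second consequence, it has a controlled extension to $E^{(j+1)}$.

We thus obtain a controlled map $E^{(n)}\to Y$. An equivariant cellular map $\tilde N\to E^{(n)}$ meets only finitely many orbits of cells. So the composite $\tilde N\to Y\subset\tilde N$ moves points by a bounded distance, and its fibers are uniformly bounded.
\end{proof}

\section{Generalization to the mapping problem}\label{sec:mapping}

\begin{proof}[Proof of Theorem \ref{thm:mapping}]
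The composite $N\to X\to B\pi_1(X)$ factors up to homotopy through $B\pi_1(N)$. By Theorem \ref{thm:input}(2), it sends $[N]$ to zero in rational homology. The degree is nonzero, so $[X]$ also maps to zero. Lemma \ref{lem:cd} gives $\cd_\QQ\pi_1(X)\le d$. If $k=n-2$, the first paragraph of the proof of Theorem \ref{thm:top} now applies to $X$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(1) Let $K$ be the finite $(k+1)$-skeleton of a classifying space. Since $n\ge2k+2$, it has an $(n+1)$-dimensional thickening $W$ with handles of index at most $k+1\le n-2$. Then $\partial W$ is PSC. The inclusion $\partial W\to W$ is $(n-k-1)$-connected, and $n-k-1\ge k+1$. So $\partial W$ is $k$-aspherical and has the required fundamental group.

(2) Frame $S^3\times T^{n-3}$ using the Lie framings of the factors. Perform framed surgeries over $T^{n-3}$, on spheres of dimensions $3,\dots,k$, to kill $\pi_3,\dots,\pi_k$. This is possible because $2k+2\le n$. The surgeries have codimension at least three, so the result $N$ is PSC. It is $k$-aspherical, with $\Gamma=\ZZ^{n-3}$.

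The map $N\to T^{n-3}$ lifts to a proper Lipschitz map $p:\tilde N\to\RR^{n-3}$. Its regular fibers are framed cobordant to $S^3$ with the Lie framing, which generates $\pi_3^s=\ZZ/24$.

Suppose $\varphi:\tilde N\to K$ has uniformly bounded fibers, with $\dim K\le n-4$. Let $\Omega$ be the preimage under $p$ of a closed ball of large radius $r$ about the origin. Since $\Omega$ is compact, we can subdivide the finite subcomplex carrying $\varphi(\Omega)$ so that stars have preimages in $\Omega$ of diameter bounded independently of $r$. This gives a piecewise linear map $\psi$ from that subcomplex to $\RR^{n-3}$ with $|\psi\varphi-p|\le C$ on $\Omega$, where $C$ is independent of $r$.

The image of $\psi$ is nowhere dense, so it misses a regular value $z$ of $p$ with $|z|<1$. If $r>C+1$, the linear homotopy from $p$ to $\psi\varphi$ avoids $z$ on $\partial\Omega$. After smoothing, it gives a framed null-cobordism of $p^{-1}(z)$. This is a contradiction.

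(3) Let $H$ be Higman's group. It is infinite and has no nontrivial finite quotients \cite{Hig}. It has a finite aspherical presentation complex \cite{DV}, so it is torsion-free. Proposition \ref{prop:exist} gives an oriented $(n-3)$-aspherical PSC $n$-manifold $V$ with $\pi_1(V)=H$. Let $P=\RR P^n$ if $n$ is odd, and $P=\RR P^{n-1}\times S^1$ if $n$ is even. Let $x\in\pi_1(P)$ be the element of order two.

The manifold $M=P\#V\#V$ is oriented, PSC and $(n-3)$-aspherical, with fundamental group $\pi_1(P)*H_1*H_2$, where $H_i\cong H$. Choose nontrivial elements $a_i\in H_i$. Let $N$ be obtained from $M$ by surgery on a circle representing $xa_1a_2$. Then $N$ is PSC, and
\[
\Gamma=(\pi_1(P)*H_1)\underset{xa_1=a_2^{-1}}{*}H_2
\]
is an amalgam over an infinite cyclic group. So $x$ has order two in $\Gamma$. Every homomorphism from $\Gamma$ to a finite group kills $H_1$ and $H_2$, and hence kills $x$. Therefore every finite-index subgroup of $\Gamma$ contains $x$.

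It remains to check that $N$ is $(n-3)$-aspherical. The trace of the surgery is homotopy equivalent to $M\cup e^2$, and the maps
\[
N\to M\cup e^2\to B\pi_1(M)\cup e^2
\]
are $(n-2)$-connected. The last space is homotopy equivalent to $B(\pi_1(P)*H_1)$ and $BH_2$ joined by an annulus, whose boundary circles are $\pi_1$-injective. It is therefore aspherical, and so $\pi_j(N)=0$ for $2\le j\le n-3$.
\end{proof}

\end{document}
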